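\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}

\title{The critical mixing rate for SPLIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kifer's sum-product limit theorem (SPLIT) gives asymptotic normality of the sums $\sum_{n\le N}X_1(q_1(n))\cdots X_\ell(q_\ell(n))$ under exponentially fast mixing. We determine how much mixing is needed and what happens when there is less. Let the $X_j$ be bounded centered functions of an absolutely regular sequence, and let the $q_j$ be polynomials with distinct leading terms whose degrees add up to $D\ge2$. Then the critical mixing rate is $n^{-1/(2D-\ell)}$, which is never summable. Faster mixing implies the functional central limit theorem. For Markov chains and intermittent maps mixing at a slower rate $n^{-\te}$, the limit is a stable process of index $1+\ell\te$. At the critical rate it is the independent sum of a Brownian motion and a stable process, except for linear $q_j$, where a logarithmic correction appears.
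\end{abstract}

\section{Introduction}

Let $T$ be weakly mixing, let $f_1,\dots,f_\ell$ be bounded, and let $q_1,\dots,q_\ell$ be nonconstant integer polynomials with nonconstant differences. Bergelson's polynomial ergodic theorem (PET) \cite{Be} says that the sums
\[
S(N)=\sum_{n=1}^N f_1\circ T^{q_1(n)}\cdots f_\ell\circ T^{q_\ell(n)},
\]
divided by $N$, converge in $L^2$ to the product of the integrals. Almost everywhere convergence is now known for distinct degrees \cite{KMPWW} and, for mixing $T$, when $q_j(n)=jn$ \cite{OA}.

The probabilistic study of the fluctuations of $S(N)$ was begun by Kifer \cite{Ki}. He proved a central limit theorem, which he called SPLIT, under exponential mixing. Kifer and Varadhan \cite{KV} introduced martingale methods and allowed any number of linear $q_j$, and Hafouta and Kifer \cite{HK} treated general polynomials; see also \cite{HK2}. These theorems require mixing coefficients that are at least summable. The restriction looks natural, since the ordinary central limit theorem fails without it, for instance for intermittent maps \cite{Gou}. Stable limits for nonconventional sums were obtained in \cite{KV2}, where they come from heavy tails of independent variables and not from slow mixing.

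We show that summability is far from necessary for nonconventional sums. Suppose that the $f_j$ are centered, the $q_j$ have distinct leading terms, and their degrees $d_j$ add up to $D\ge2$. Then SPLIT holds as soon as the absolute regularity coefficient decays a little faster than
\[
n^{-\te_*},\qquad \te_*=\frac1{2D-\ell}=\Big(\sum_{j=1}^\ell(2d_j-1)\Big)^{-1}.
\]
Thus any polynomial rate suffices once the number of factors or their degrees are large. The exponent is optimal. For a class of processes containing Markov chains and intermittent maps, we also find the limit law at every rate $n^{-\te}$ with $\te\le\te_*$. For the Liverani--Saussol--Vaienti map with parameter $\gamma\in(0,1)$, Birkhoff sums stop being Gaussian beyond $\gamma=1/2$. The transition moves to $2/3$ for the times $(n,2n)$, to $3/4$ for $n^2$, and to $4/5$ for $(n,n^2)$.

The following heuristic explains the exponents. Suppose that the process spends a given time interval of length $k$ in a trap with probability about $k^{-\te}$. The product in $S(N)$ is frozen for $L$ consecutive values of $n$ when all $\ell$ factors are trapped at once. The $j$-th factor then has to be trapped for a time of order $LN^{d_j-1}$. So the number of such coincidences is about $(N/L)\prod_j(LN^{d_j-1})^{-\te}$. They compete with the Gaussian fluctuations when this number is at least one for $L=\sqrt N$, that is, when $\te\le\te_*$.

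The moment estimates of \cite{Ki} are not available here, because $ES(N)^2$ can be much larger than $N$ in the Gaussian regime. All our estimates are therefore in probability. On each block of indices we pass to $\ell$ independent copies of the process, for which the dependence coefficients of the factors multiply. We prove the limit theorem on a block conditionally on all copies but the last, and this allows the blocks to be put together again. The ingredients that we borrow are decoupling under absolute regularity \cite{VR}, the martingale approximations of Gordin \cite{Go} and Hannan \cite{Ha}, a maximal inequality of the type proved in \cite{DM}, McLeish's product \cite{Mc}, and the dependent Lindeberg method \cite{DR}. The treatment of clusters in Section \ref{sec5} follows the usual pattern of extreme value theory \cite{LLR}.

\section{Preliminaries and main results}\label{sec2}

Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary sequence with values in a standard Borel space, realized on its path space $(\Omega,\cF,P)$ with the left shift $T$. Put $\cF_{k,l}=\sigma(\xi_n:k\le n\le l)$ and $\cF_l=\cF_{-\infty,l}$. The absolute regularity coefficient is
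\[
\beta(n)=E\sup_{B\in\cF_{n,\infty}}|P(B|\cF_0)-P(B)|.
\]
Let $X_j(n)=f_j\circ T^n$, $j=1,\dots,\ell$, where the $f_j$ are real, $|f_j|\le1$ and, except in Corollary \ref{cor:means}, $Ef_j=0$. The $f_j$ may depend on the whole path, provided that
\begin{equation}\label{2.1}
\sum_{n\ge1}n^{-1/2}\delta(n)<\infty,\qquad \delta(n)=\max_j\|f_j-E(f_j|\cF_{-n,n})\|_2 .
\end{equation}
Let $q_j(n)=b_jn^{d_j}+\cdots$ be integer valued polynomials with $b_j>0$ and $d_j\ge1$. We assume that the pairs $(d_j,b_j)$ are distinct, and list them in increasing lexicographic order. Set
\[
D=d_1+\dots+d_\ell,\qquad \te_*=\frac1{2D-\ell},\qquad S(t)=\sum_{1\le n\le t}\prod_{j=1}^\ell X_j(q_j(n)).
\]
We assume that $D\ge2$, which excludes only ordinary Birkhoff sums. Then $\te_*\le1/2$. Note that $D=\ell$ exactly when all $q_j$ are linear. A standard Brownian motion is denoted by $W$.

\begin{theorem}\label{thm:gauss}
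Suppose that
\begin{equation}\label{2.2}
\beta(n)=o(n^{-\te_*})\ \text{ if } D>\ell,\qquad \sum_n\beta(n)^\ell<\infty\ \text{ if } D=\ell .
\end{equation}
Then $N^{-1/2}S(Nt)$, $t\in[0,1]$, converges weakly in the Skorokhod space to $\sigma W(t)$, where
\begin{equation}\label{2.3}
\sigma^2=\prod_{j=1}^\ell Ef_j^2\ \text{ if } D>\ell,\qquad
\sigma^2=\sum_{k\in\mathbb Z}\prod_{j=1}^\ell E\big(X_j(0)X_j(b_jk)\big)\ \text{ if } D=\ell .
\end{equation}
The last series converges absolutely.
\end{theorem}

To describe slower mixing we need to know its cause. For a measurable set $G$ of states put $\tau=\min\{n\ge0:\xi_n\notin G\}$ and
\[
\beta_G(n)=\sup_{A\in\cF_0,\,B\in\cF_{n,\infty}}\big|P(A\cap B\,|\,\tau\le n)-P(A\,|\,\tau\le n)P(B\,|\,\tau\le n)\big| .
\]
We call $G$ a \emph{trap of order} $\te\in(0,1)$ if, for some $\kappa>0$,
\begin{equation}\label{2.4}
P(\tau>n)\sim\kappa n^{-\te},\qquad \beta(n)=O(n^{-\te}),\qquad \beta_G(n)=o(n^{-\te}).
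\end{equation}
Thus long stays in $G$ are, to leading order, the only source of dependence. We also ask that the observables settle down deep in the trap: for some numbers $c_j$,
\begin{equation}\label{2.5}
E\big(|f_j-c_j|\ \big|\ \tau>n\big)\to0\quad\text{as } n\to\infty .
\end{equation}
For $0<\te\le\te_*$ define
\[
\alpha=1+\ell\te,\quad \chi=1-\te(D-\ell),\quad H=\frac\chi\alpha,\quad c=\prod_jc_j,\quad \lambda=\frac{\kappa^\ell}{\chi}\prod_j(b_jd_j)^{-\te}.
\]
Then $1/2\le H<1$, and $H=1/2$ only for $\te=\te_*$. Also $\alpha<2$ unless $\te=\te_*$ and $D=\ell$. For $\alpha<2$ let $\cL$ be the centered $\alpha$-stable L\'evy process without negative jumps given by $Ee^{iu\cL(t)}=\exp\big(t\,\Gamma(2-\alpha)(-iu)^\alpha\big)$.

\begin{theorem}\label{thm:stable}
Assume \eqref{2.4} and \eqref{2.5} with $\te\le\te_*$. Then, in the sense of finite dimensional distributions on $[0,1]$,
\begin{itemize}
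\item[(i)] if $\te<\te_*$ then $N^{-H}S(Nt)\Rightarrow c\,\cL(\lambda t^\chi)$;
\item[(ii)] if $\te=\te_*$ and $D>\ell$ then $N^{-1/2}S(Nt)\Rightarrow\sigma W(t)+c\,\cL(\lambda t^\chi)$, where $W$ and $\cL$ are independent and $\sigma$ is given by \eqref{2.3};
\item[(iii)] if $\te=\te_*$ and $D=\ell$ then $(N\log N)^{-1/2}S(Nt)\Rightarrow c\sqrt\lambda\,W(t)$.
\end{itemize}
\end{theorem}

The stable index depends on the number of factors but not on their degrees. The exponent $H$ also bounds the speed of convergence in the PET, without any assumption on traps.

\begin{corollary}\label{cor:speed}
If $\beta(n)=O(n^{-\te})$ with $0<\te\le\te_*$, then $S(N)=O(N^{H+\ve})$ almost surely for every $\ve>0$.
\end{corollary}

For polynomials of growing degrees, as in \cite{Ki}, the means may be arbitrary.

\begin{corollary}\label{cor:means}
Let $d_1<\dots<d_\ell$ and allow arbitrary $a_j=Ef_j$. Let $J_0=\{j:a_j=0\}$, or $J_0=\{1\}$ if no $a_j$ vanishes. Suppose that $k_0=\sum_{j\in J_0}(2d_j-1)>1$ and $\beta(n)=o(n^{-1/k_0})$. Then $N^{-1/2}(S(Nt)-Nt\prod_ja_j)$ converges weakly in the Skorokhod space to $\sigma W(t)$, where $\sigma^2=\prod_jEf_j^2-\prod_ja_j^2$.
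\end{corollary}

Here are two classes of examples; the hypotheses are checked in Section \ref{sec6}. First, let $\xi_n$ be a stationary irreducible aperiodic Markov chain on a countable set. Suppose that the return time $R$ to a state $o$ satisfies $P_o(R>n)\sim Cn^{-1-\te}$ with $C>0$ and $0<\te<1$. Then the complement $G$ of $o$ is a trap of order $\te$. The functions $f_j=\mathbf 1_G(\xi_0)-P(\xi_0\in G)$ satisfy \eqref{2.5} with $c_j=P(\xi_0=o)>0$. Hence, for every family of polynomials considered here, Theorem \ref{thm:gauss} becomes false if \eqref{2.2} is replaced by $\beta(n)=O(n^{-\te_*})$, and $H$ cannot be lowered in Corollary \ref{cor:speed}. In this example the event $\{\tau>q_\ell(N)\}$ alone shows that $ES(N)^2$ is at least of order $N^{2-\te d_\ell}$. So for $\te_*<\te<1/d_\ell$ the central limit theorem holds although $ES(N)^2/N\to\infty$.

The second example is the map of \cite{LSV},
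\[
T_\gamma x=x\big(1+(2x)^\gamma\big)\ \text{ on }[0,\tfrac12],\qquad T_\gamma x=2x-1\ \text{ on }(\tfrac12,1],\qquad 0<\gamma<1,
\]
with its absolutely continuous invariant probability measure.

\begin{corollary}\label{cor:lsv}
Let $X_j(n)=f_j\circ T_\gamma^n$, where the $f_j$ are centered and H\"older continuous with exponent $1/2$, and let $q_j(n)\ge0$ for $n\ge1$. Put
\[
\gamma_*=1-\frac1{2D-\ell+1}.
\]
For $\gamma<\gamma_*$ the conclusion of Theorem \ref{thm:gauss} holds. For $\gamma\ge\gamma_*$ the conclusions of Theorem \ref{thm:stable} hold with $\te=1/\gamma-1$ and $c_j=f_j(0)$.
\end{corollary}

\section{Splitting and maximal estimates}\label{sec3}

In this section we assume either \eqref{2.2}, and put $L_N=\sqrt N$, or $\beta(n)=O(n^{-\te})$ with $\te\le\te_*$. In the second case we put $L_N=N^H$ if $\alpha<2$ and $L_N=\sqrt{N\log N}$ if $\alpha=2$. In all cases $\beta$ decays at least like a power, $T$ is mixing, and $L_N/\sqrt N$ is nondecreasing. Real arguments of $\beta$, $\delta$ and similar coefficients are rounded down. The letter $C$ denotes constants that may change from line to line.

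If $Z$ is $\cF_{n,\infty}$-measurable then
\begin{equation}\label{3.1}
\|E(Z|\cF_0)-EZ\|_1\le2\beta(n)\|Z\|_\infty .
\end{equation}
Write $f^{(k)}=E(f|\cF_k)$ and $P_kf=f^{(k)}-f^{(k-1)}$. Since $\delta$ is nonincreasing, \eqref{2.1} gives $\delta(n)=o(n^{-1/2})$ and $\sum\delta(n)^2<\infty$. We have $\sum_{k>n}\|P_kf_j\|_2^2\le\delta(n)^2$, so the Cauchy--Schwarz inequality on dyadic intervals yields
\begin{equation}\label{3.2}
\sum_{k\ge1}\|P_kf_j\|_2<\infty .
\end{equation}
The coefficient $\omega(n)=\max_j\|f_j^{(-n)}\|_1$ is nonincreasing, and $\omega(n)\le2\beta(n/2)+\delta(n/2)$ by \eqref{3.1}. Hence $\omega$ satisfies the same rate assumption as $\beta$.

As the leading terms are distinct, there are $\rho\in(1,2]$, $c_0>0$ and $M_0\ge3$ such that for $M\ge M_0$, $n\ge M-1$ and $k\ge1$,
\begin{equation}\label{3.3}
q_j(n+k)-q_j(n)\ge c_0kM^{d_j-1},\qquad q_{j+1}(M)-q_j(\rho M)\ge3c_0M .
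\end{equation}
A \emph{block} is a set $B=(M,M']\cap\mathbb Z$ with $M_0\le M<M'\le\rho M$.

The \emph{independent model} is the space $(\Omega^\ell,P^\ell)$, on which the $j$-th factor is always evaluated at the $j$-th coordinate. There we write
\[
X_{jn}=f_j\circ T^{q_j(n)},\qquad X_{jn}^{(k)}=f_j^{(k)}\circ T^{q_j(n)},\qquad Y_n=\prod_jX_{jn}.
\]
Integration over the last coordinate only is denoted by $E^*$.

The two models are compared by the following \emph{splitting}. Let $B$ be a block and $1\le g\le c_0M$ an integer, and replace each $f_j$ by $E(f_j|\cF_{-g,g})$. In either model the absolute changes of the summands over $B$ add up, in mean, to at most $\ell|B|\delta(g)$. The $j$-th factors now depend only on the $\xi_t$ in the \emph{window} $q_j(M)-g\le t\le q_j(M')+g$. By \eqref{3.3} these windows are at least $g$ apart. By the definition of $\beta$ and induction, their joint laws in the two models differ by at most $\ell\beta(g)$ in total variation.

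The advantage of the independent model is that conditional expectations factorize. Let $\cG_n=\bigotimes_j\cF_{q_j(n)}$ for $n\ge M-1$, and let $\cG_n$ be trivial for smaller $n$. For $s\ge0$ and $n\in B$ put
\[
V_n^s=X_{\ell n}^{(-s)}\prod_{j<\ell}X_{jn}^{(0)} .
\]
These variables are centered, adapted to $(\cG_n)$ and bounded by one. Moreover, $E(V_n^s)^2\le\omega(s)$ and
\begin{equation}\label{3.4}
\|E(V_n^s|\cG_{n-k})\|_1\le\gamma_k^s:=\omega\big(\max(s,c_0kM^{d_\ell-1})\big)\prod_{j<\ell}\omega(c_0kM^{d_j-1}).
\end{equation}
If $\beta(n)=O(n^{-\te})$ then
\begin{equation}\label{3.5}
\gamma^s_k\le Ck^{-\ell\te}M^{\chi-1}.
\end{equation}

The next inequality uses dependence only up to a lag equal to the level of the deviation. This is why non-summable rates do no harm.

\begin{lemma}\label{lem:max}
Let $Z_1,\dots,Z_m$ be adapted to a filtration $(\cG_n)_{n\in\mathbb Z}$. Suppose that $|Z_n|\le1$, $EZ_n^2\le v$ and $\|E(Z_n|\cG_{n-k})\|_1\le\gamma_k$ for $1\le k\le K$. Then
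\[
P\Big(\max_{p\le m}\Big|\sum_{n\le p}Z_n\Big|\ge3K\Big)\le\frac m{K^2}\Big(v+2\sum_{1\le k<K}\gamma_k+3K\gamma_K\Big).
\]
\end{lemma}

\begin{proof}
Put $Z_n=0$ for the remaining $n\in\mathbb Z$, and set
\[
U_n=\sum_{k=1}^{K-1}E(Z_{n+k}|\cG_n),\qquad R_n=E(Z_{n+K-1}|\cG_{n-1}).
\]
Then $|U_n|\le K$ and $E(Z_n+U_n|\cG_{n-1})=U_{n-1}+R_n$. So $\Delta_n=Z_n+U_n-U_{n-1}-R_n$ are martingale differences, and
\begin{align*}
E\Delta_n^2&=E(Z_n+U_n)^2-E(U_{n-1}+R_n)^2\\
&\le EZ_n^2+2E|Z_nU_n|+2KE|R_n|+EU_n^2-EU_{n-1}^2 .
\end{align*}
Summing over $n\in\mathbb Z$ gives $\sum E\Delta_n^2\le m(v+2\sum_{k<K}\gamma_k+2K\gamma_K)$. Also $\sum E|R_n|\le m\gamma_K$. Finally,
\[
\sum_{n\le p}Z_n=\sum_{n\le p}\Delta_n+\sum_{n\le p}R_n-U_p .
\]
Apply the inequalities of Doob and Markov at the level $K$ to the two sums on the right.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\varphi=\sum_kP_k\varphi$ in $L^2(P)$. In the independent model, let the variables $A_n$ not depend on the $j$-th coordinate and satisfy $EA_n^2\le v$. Then, with $\varphi$ evaluated at the $j$-th coordinate,
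\[
\Big\|\max_p\Big|\sum_{n\in B,\,n\le p}A_n\,\varphi\circ T^{q_j(n)}\Big|\,\Big\|_2\le2\sqrt{v|B|}\sum_k\|P_k\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
For each $k$ the variables $A_n(P_k\varphi)\circ T^{q_j(n)}$, $n\in B$, are martingale differences. Use Doob's inequality and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:block}
For every block $B$ and every $z>0$,
\begin{equation}\label{3.6}
P\Big(\max_{n\in B}|S(n)-S(M)|\ge zL_M\Big)\le C\frac{|B|}M(z^{-1}+z^{-2})+\ell\beta(c_0M).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $zL_M\ge12$, since otherwise the right side exceeds one for a large $C$. Split with $g=[c_0M]$. By Markov's inequality, the changes of the summands exceed $zL_M/4$ in total with probability at most $C|B|\delta(g)/(zL_M)\le C|B|/(Mz)$. So it suffices to bound the partial sums of $Y_n$ at the level $zL_M/2$.

Telescoping the products, and using \eqref{3.2} and Lemma \ref{lem:weights}, we see that the maximal partial sum of $Y_n-V_n^0$ has second moment at most $C|B|$. Chebyshev's inequality handles this part. For $V_n^0$ apply Lemma \ref{lem:max} with $K=[zL_M/12]$. Since $\gamma_k^0$ is nonincreasing, the resulting bound is $C|B|K^{-2}(1+\sum_{k\le K}\gamma_k^0)$.

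If $D=\ell$ and \eqref{2.2} holds, the last sum is bounded. In the other cases \eqref{3.5} applies, with $\te=\te_*$ under \eqref{2.2}. For $\alpha<2$ the sum is at most $CK^{2-\alpha}M^{\chi-1}$, which contributes $C|B|M^{-1}z^{-\alpha}$. For $\alpha=2$ it is at most $C(\log M+z)$. Each case gives \eqref{3.6}.
\end{proof}

Corollary \ref{cor:speed} follows by taking $M=\rho^k$, $z=M^{\ve/2}$ and using the Borel--Cantelli lemma. Another consequence is that for every $\ve>0$,
\begin{equation}\label{3.7}
\lim_{\eta\to0}\limsup_{N\to\infty}P\Big(\max_{n\le\eta N}|S(n)|>\ve L_N\Big)=0 .
\end{equation}
Indeed, the terms with $n\le N^{1/4}$ are negligible. Cover the other indices by the blocks starting at $M=\rho^kN^{1/4}\le\eta N$, and take $z=(N/M)^{1/4}$. The levels $zL_M$ add up to at most $C\eta^{1/4}L_N$, and the probabilities to at most $C\eta^{1/4}+o(1)$.

We can now reduce both theorems to a single block in the independent model.

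\begin{lemma}\label{lem:reduce}
Let $\Theta(t)$, $t\in[0,1]$, be a stochastically continuous process with independent increments and $\Theta(0)=0$. Suppose that for all real $u$ and all $0<x<y\le\min(1,\rho x)$, with $B=(xN,yN]\cap\mathbb Z$,
\begin{equation}\label{3.8}
E^*\exp\Big(\frac{iu}{L_N}\sum_{n\in B}Y_n\Big)\longrightarrow Ee^{iu(\Theta(y)-\Theta(x))}\quad\text{in probability.}
\end{equation}
Then the finite dimensional distributions of $S(Nt)/L_N$ converge to those of $\Theta$.
\end{lemma}

\begin{proof}
By \eqref{3.7} we may discard an initial interval $[0,\eta]$. Cut $(\eta,1]$ into finitely many intervals $(x,y]$ with $y\le\rho x$, whose endpoints include the given times. By \eqref{3.6} we may also shorten each interval slightly. It thus suffices to prove that for $0<x_1<y_1<\dots<x_p<y_p\le1$ with $y_r\le\rho x_r$,
\[
E\prod_{r=1}^p\exp\Big(\frac{iu_r}{L_N}\big(S(y_rN)-S(x_rN)\big)\Big)\to\prod_{r=1}^pEe^{iu_r(\Theta(y_r)-\Theta(x_r))}.
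\]
Replace each $f_j$ by $E(f_j|\cF_{-g,g})$, where $g=[\ve N]$ and $\ve$ is small and fixed. This is harmless in both models because $N\delta(g)=o(\sqrt N)$.

Windows of different blocks may overlap. However, the $\ell$-th window of the last block lies at least $g$ to the right of all other windows. Up to an error $O(\beta(g))$ we can therefore integrate over it separately. This turns the last exponential into a function of the first $\ell-1$ windows of the last block. In the independent model this function tends in probability to the required constant, by \eqref{3.8}. By splitting, it does so under $P$ as well. Induction on $p$ completes the proof.
\end{proof}

\section{Martingales and characteristic functions}\label{sec4}

From now on $B=(xN,yN]\cap\mathbb Z$ is as in Lemma \ref{lem:reduce}, $M=xN$, and we work in the independent model. Constants may depend on $x$ and $y$. For an integer $s\ge1$ put
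\[
\varphi_s=f_\ell^{(s)}-f_\ell^{(-s)},\qquad A_n=\prod_{j<\ell}X_{jn},\qquad U_n=A_n\,\varphi_s\circ T^{q_\ell(n)},
\]
where an empty product equals one. Then $Y_n=U_n+V_n^s+R_n$, with
\[
R_n=A_n\big(X_{\ell n}-X_{\ell n}^{(s)}\big)+X_{\ell n}^{(-s)}\Big(\prod_{j<\ell}X_{jn}-\prod_{j<\ell}X^{(0)}_{jn}\Big).
\]
By Lemma \ref{lem:weights} and \eqref{3.2},
\begin{equation}\label{4.1}
\frac1{\sqrt N}\Big\|\max_p\Big|\sum_{n\in B,\,n\le p}R_n\Big|\,\Big\|_2\le C\Big(\sum_{k>s}\|P_kf_\ell\|_2+\sqrt{\omega(s)}\Big)\xrightarrow[s\to\infty]{}0 .
\end{equation}

The sum of the $U_n$ is asymptotically normal whatever the mixing rate is. To see this, put $w_{q_\ell(n)}=A_n$ for $n\in B$ and $w_t=0$ otherwise, and let $h_k=(P_kf_\ell)\circ T^{-k}$. Then
\[
\sum_{n\in B}U_n=\sum_t\Delta_t,\qquad \Delta_t=\sum_{-s<k\le s}w_{t-k}\,h_k\circ T^t .
\]
Under $E^*$ the $\Delta_t$ are martingale differences for $(\cF_t)$. They are bounded by $4s$, and they vanish outside a nonrandom set of at most $2s|B|$ indices.

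Since $T$ is mixing, for every bounded $h$ we have $N^{-1}\sum_tw'_t(h\circ T^t-Eh)\to0$ in $L^2$. This holds uniformly over numerical weights $|w'_t|\le1$ of which at most $N$ are nonzero. Applying it to the products $h_kh_{k'}$ gives, in probability,
\[
\frac1N\sum_t\Delta_t^2-\frac1N\sum_{n,n'\in B}A_nA_{n'}\,r_s\big(q_\ell(n)-q_\ell(n')\big)\to0,\qquad r_s(t)=E(\varphi_s\cdot\varphi_s\circ T^t).
\]
Here $r_s(t)=0$ for $|t|\ge2s$. If $D>\ell$ then $d_\ell\ge2$, and only the terms with $n=n'$ remain for large $N$. If $D=\ell$, finitely many differences $k=n'-n$ remain. For each remaining $k$, mixing and the independence of the coordinates show that $A_nA_{n+k}$ and $A_mA_{m+k}$ have covariance tending to zero as $|n-m|\to\infty$. Consequently $N^{-1}\sum\Delta_t^2\to(y-x)\sigma_s^2$ in probability, where $\sigma_s^2$ is given by \eqref{2.3} with $\varphi_s$ in place of $f_\ell$.

Fix a real $u$ and define
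\[
\Pi(t)=\prod_{t'\le t}\big(1+iu\Delta_{t'}/\sqrt N\big).
\]
Under $E^*$ this is a martingale with mean one, bounded by a constant depending on $u$ and $s$. From $e^{iz}=(1+iz)\exp(-z^2/2+O(|z|^3))$ we obtain
\begin{equation}\label{4.2}
\exp\Big(\frac{iu}{\sqrt N}\sum_{n\in B}U_n\Big)-\Pi(\infty)\,e^{-u^2(y-x)\sigma_s^2/2}\to0\quad\text{in } L^1 .
\end{equation}

If $D>\ell$ then $\sigma_s\to\sigma$, because $\varphi_s\to f_\ell$ in $L^2$. The same is true if $D=\ell$ and \eqref{2.2} holds. Indeed, conditioning on $\cF_{[t/2]}$ bounds the covariances at lag $t$ of all $f_j$ and $\varphi_s$ by $C(\delta(t/2)+\omega(t/2))$. The $\ell$-th power of this bound is summable. So the series in \eqref{2.3} converges absolutely, and dominated convergence applies.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Apply Lemma \ref{lem:max} to $V_n^s$ with $K=[\eta\sqrt N]$, where $0<\eta<1$. This gives
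\[
P\Big(\max_p\Big|\sum_{n\in B,\,n\le p}V_n^s\Big|\ge3\eta\sqrt N\Big)\le C\eta^{-2}\Big(\omega(s)+\sum_{k\le\sqrt N}\gamma_k^s\Big).
\]
If $D>\ell$, the argument of the first factor in \eqref{3.4} tends to infinity uniformly in $k$. Hence \eqref{3.5} holds with $\te=\te_*$ and $o(1)$ in place of $C$. As $\chi=\alpha/2$ in this case, the sum is $o(N^{(2-\alpha)/2+\chi-1})=o(1)$. If $D=\ell$ then $\gamma_k^s$ does not depend on $N$, and $\sum_k\gamma_k^s\to0$ as $s\to\infty$ by dominated convergence.

Together with \eqref{4.1}, this shows that the partial sums of $(Y_n-U_n)/\sqrt N$ are uniformly small in probability when $N\to\infty$ and then $s\to\infty$. Since $E^*\Pi(\infty)=1$, \eqref{4.2} yields \eqref{3.8} with $\Theta=\sigma W$.

It remains to prove tightness. The sum of the $U_n$ over a subinterval $B'\subset B$ is a sum of $2s$ martingales with bounded increments. Its fourth moment is therefore at most $C_s|B'|^2$. By Kolmogorov's criterion \cite{Bi}, the normalized partial sums of the $U_n$ are asymptotically equicontinuous in probability. The same follows for the $Y_n$, and then, by splitting, for $N^{-1/2}S(Nt)$ on $[x,y]$. Finitely many such intervals cover $[\eta,1]$, and \eqref{3.7} takes care of $[0,\eta]$.
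\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:means}]
Expand
\[
S(N)-N\prod_ja_j=\sum_{J\ne\emptyset}\Big(\prod_{j\notin J}a_j\Big)S_J(N),
\]
where $S_J$ is formed from the centered functions $f_j-a_j$, $j\in J$. Each $J$ with a nonzero coefficient contains a nonlinear polynomial and has $\sum_{j\in J}(2d_j-1)\ge k_0$. So Theorem \ref{thm:gauss} applies to $S_J$, which gives tightness.

The terms with $\max J=j$ add up to
\[
a_{j+1}\cdots a_\ell\sum_nA_n\big(X_j(q_j(n))-a_j\big),\qquad A_n=\prod_{k<j}X_k(q_k(n)).
\]
The parts $V_n^s$ and $R_n$ of each $S_J$ are negligible, and the proof of \eqref{4.2} did not use that the factors of $A_n$ are centered. Thus \eqref{3.8} holds for this group of terms, with integration over the $j$-th coordinate and variance $a_{j+1}^2\cdots a_\ell^2(Ef_j^2-a_j^2)\prod_{k<j}Ef_k^2$.

As the degrees are distinct, all windows of all blocks in the proof of Lemma \ref{lem:reduce} are now separated from each other. Integrating over them from right to left shows that the groups are asymptotically independent. Their variances add up to $\prod_jEf_j^2-\prod_ja_j^2$.
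\end{proof}

\section{The case of a trap}\label{sec5}

In this section we prove Theorem \ref{thm:stable}. Note that $|c_j|\le1$ and $\delta(n)=o(n^{-\te})$. Put $\pi_k=P(\tau>k|\cF_0)-P(\tau>k)$. Then $\|\pi_k\|_1\le2P(\tau>k)$, and $\|\pi_k-\pi_{k'}\|_1\le2P(k<\tau\le k')$ for $k<k'$.

\begin{lemma}\label{lem:trap}
Let $I$ be the indicator of $\{\xi_k,\dots,\xi_{k'}\in G\}$. As $k\to\infty$ and $k'-k\to\infty$,
\begin{gather}
\|E(X_j(k)|\cF_0)-c_j\pi_k\|_1=o(k^{-\te}),\label{5.1}\\
\|E(I|\cF_0)-EI-\pi_{k'}\|_1=o(k^{-\te}),\label{5.2}\\
E\big(|f_j^{(0)}-c_j|\,\mathbf 1_{\tau>k}\big)=o(k^{-\te}).\label{5.3}
\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be $\cF_{k,\infty}$-measurable with $|Z|\le1$ and $EZ=0$. Then
\[
\bar z:=E(Z|\tau\le k)=-E(Z\mathbf 1_{\tau>k})/P(\tau\le k)=O(k^{-\te}).
\]
The usual covariance inequality for bounded variables, applied under $P(\cdot\,|\tau\le k)$, gives $\|E((Z-\bar z)\mathbf 1_{\tau\le k}|\cF_0)\|_1\le4\beta_G(k)$. Also $\|\bar z\pi_k\|_1=O(k^{-2\te})$. Therefore, uniformly in $Z$,
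\begin{equation}\label{5.4}
\big\|E(Z|\cF_0)-E(Z\mathbf 1_{\tau>k}|\cF_0)+E(Z\mathbf 1_{\tau>k})\big\|_1=o(k^{-\te}).
\end{equation}
For $Z=I-EI$ we have $Z\mathbf 1_{\tau>k}=\mathbf 1_{\tau>k'}-(EI)\mathbf 1_{\tau>k}$ and $EI\to0$. This proves \eqref{5.2}.

Next fix a small $\ve>0$ and let $g=[\ve k]$ and $Z=E(X_j(k)|\cF_{k-g,k+g})$. Then
\[
\|Z\mathbf 1_{\tau>k-g}-c_j\mathbf 1_{\tau>k}\|_1\le\delta(g)+E\big(|f_j-c_j|\mathbf 1_{\tau>g}\big)+2P(k-g<\tau\le k+g).
\]
By \eqref{2.4} and \eqref{2.5} this is at most $(C\ve+o(1))k^{-\te}$. Using \eqref{5.4} with $k-g$ in place of $k$ and letting $\ve\to0$, we get \eqref{5.1}.

For \eqref{5.3} let $O_k=\{\xi_{-k},\dots,\xi_0\in G\}\in\cF_0$. Both $O_k\setminus\{\tau>g\}$ and $\{\tau>k\}\setminus O_g$ have probability $P(k<\tau\le k+g)$. The first fact and \eqref{2.5} give $E(|f_j-c_j|\mathbf 1_{O_k})=o(k^{-\te})$. By Jensen's inequality the same holds for $f_j^{(0)}$. The second fact then gives \eqref{5.3}.
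\end{proof}

Assume first that $\alpha<2$, as in (i) and (ii). Write $L=N^H$, so that $L^\alpha=N^\chi$. Fix a small $\ve>0$ and put
\[
h=[\ve L],\qquad m=[|B|/h],\qquad n_r=[xN]+rh,\qquad h_j=hN^{d_j-1},\qquad \mu=\prod_jh_j^{-\te}.
\]
The intervals $(n_{r-1},n_r]$, $1\le r\le m$, are called \emph{cells}. Let $I_{jr}$ be the indicator that the $j$-th copy of $\xi$ stays in $G$ throughout $[q_j(n_{r-1}),q_j(n_r)]$, and put $I_{jr}=0$ for $r\le0$. Define
\[
I^k_{jr}=I_{jr}I_{j,r-1}\cdots I_{j,r-k+1},\qquad p^k_{jr}=EI^k_{jr},\qquad J_r^k=\prod_jI^k_{jr},
\]
omitting the superscript when $k=1$. For fixed $k$ we have $p_{jr}^k\sim\kappa(khq_j'(n_r))^{-\te}$ uniformly in $r\ge k$. Passing to a Riemann integral, we obtain
\begin{equation}\label{5.5}
m\mu\le C\ve^{-\alpha},\qquad \sum_{r=1}^mEJ_r^k\to\Lambda k^{-\ell\te},\qquad \Lambda:=\ve^{-\alpha}\lambda(y^\chi-x^\chi).
\end{equation}

The first step replaces the sum of the $V_n^s$ by a sum that records only the stays in the trap.

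\begin{lemma}\label{lem:cells}
There is a constant $C$ such that for all $s\ge1$ and $\eta\ge2\ve$,
\[
\limsup_{N\to\infty}P\Big(\Big|\sum_{n\in B}V_n^s-ch\sum_{r=1}^m\prod_j(I_{jr}-p_{jr})\Big|>7\eta L\Big)\le C\eta^{-2}\big(\omega(s)+\ve^{2-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Put
\[
Z_r=\frac1{2h}\sum_{n_{r-1}<n\le n_r}V_n^s-\frac c2\prod_j(I_{jr}-p_{jr}).
\]
These variables are centered and bounded by one. They are adapted to $\mathcal H_r=\cG_{n_r}$, where $\mathcal H_r$ is taken to be trivial for $r<0$. Since $\ell\te<1$, \eqref{3.5} gives $h^{-1}\sum_{k\le h}\gamma_k^s\le C\mu$. Hence
\[
EZ_r^2\le\omega(s)/h+C\mu,\qquad \|E(Z_r|\mathcal H_{r-1})\|_1\le C\mu .
\]

Let $K=[\eta/\ve]$ and $2\le g\le\min(K,r)$, and let $n$ lie in the $r$-th cell. Consider the conditional expectations, given $\cF_{q_j(n_{r-g})}$, of the $j$-th factor of $V_n^s$ and of $c_j(I_{jr}-p_{jr})$. For large $N$ the first equals the conditional expectation of $X_{jn}$. Measured from $q_j(n_{r-g})$, the time interval belonging to this cell is $[k,k']$ with $k\asymp gh_j$ and $k'-k\asymp h_j$.

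By \eqref{5.1} and \eqref{5.2}, for large $N$ both conditional expectations have $L^1$ norm at most $C(gh_j)^{-\te}$, and their difference has norm at most
\[
2P(k<\tau\le k')+o(h_j^{-\te})\le Cg^{-1}(gh_j)^{-\te}.
\]
The coordinates are independent, so telescoping the two products gives $\|E(Z_r|\mathcal H_{r-g})\|_1\le Cg^{-\alpha}\mu$. By Lemma \ref{lem:max}, \eqref{5.5} and $N\le L^2$,
\[
P\Big(\Big|\sum_rZ_r\Big|\ge3K\Big)\le\frac{Cm}{K^2}\Big(\frac{\omega(s)}h+\mu\Big)\le C\eta^{-2}\big(\omega(s)+\ve^{2-\alpha}\big).
\]
Outside this event, the difference in the statement is at most $6Kh+h\le7\eta L$.
\end{proof}

Until the end of Lemma \ref{lem:poisson}, $\ve$, $s$ and $u$ are fixed and constants may depend on them.

\begin{lemma}\label{lem:lln}
For every fixed $k$, in probability,
\[
\sum_r\prod_j(I_{jr}-p_{jr})-\Big(\sum_rJ_r-\Lambda\Big)\to0,\qquad \sum_rE^*J_r^k\to\Lambda k^{-\ell\te}.
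\]
\end{lemma}

\begin{proof}
Write $I^k_{jr}=(I^k_{jr}-p^k_{jr})+p^k_{jr}$ and expand $J_r^k$ and $E^*J_r^k$. By \eqref{5.5} it suffices to show that, for every nonempty proper subset $A$ of $\{1,\dots,\ell\}$,
\[
\sum_r\prod_{j\in A}(I^k_{jr}-p^k_{jr})\prod_{j\notin A}p^k_{jr}\to0\quad\text{in probability.}
\]
The summands are bounded by $w=C\prod_{j\notin A}h_j^{-\te}$, and $w\to0$. Write them as $wZ_r$. Then $EZ_r^2\le E|Z_r|\le C\mu/w$. Moreover, $\|E(Z_r|\mathcal H_{r-g})\|_1\le Cg^{-\te}\mu/w$. For $g\le2k$ this follows from the preceding bound, and for $g>2k$ from \eqref{3.1}. By Lemma \ref{lem:max} with $K=[\eta/w]$, the probability that the sum exceeds $3\eta$ in absolute value is at most $Cm\mu\,\eta^{-1}K^{-\te}$, which tends to zero.
\end{proof}

The count $\sum J_r$ is asymptotically compound Poisson and independent of the martingale. Let $\Pi$ be as in Section \ref{sec4} in case (ii), and let $\Pi\equiv1$ in case (i).

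\begin{lemma}\label{lem:poisson}
For every real $v$, $E^*\big(\Pi(\infty)\exp(iv\sum_rJ_r)\big)\to e^{\Lambda F(v)}$ in probability, where
\[
F(v)=(e^{iv}-1)\sum_{k\ge1}e^{iv(k-1)}\big(k^{-\ell\te}-(k+1)^{-\ell\te}\big).
\]
\end{lemma}

\begin{proof}
First we show that distinct runs of ones in $(J_r)$ are not close to each other. For fixed $0<g<g'$, uniformly in $r$,
\begin{equation}\label{5.6}
P(J_{r-g'}=1,\ J_{r-g}=0,\ J_r=1)=o(\mu).
\end{equation}
Indeed, on this event some copy $j$ has $I_{j,r-g'}=I_{jr}=1$ and leaves $G$ in between. By the definition of $\beta_G$, this has probability $O(h_j^{-2\te})+o(h_j^{-\te})$. Each other copy $j'$ contributes the factor $p_{j'r}$.

Put $z=e^{iv}-1$, $\Phi_r=\exp(iv\sum_{r'\le r}J_{r'})$ and $\Pi_r=\Pi(q_\ell(n_r))$, with $\Pi_r=1$ for $r<0$. Let $\psi_r=E^*(\Pi(\infty)\Phi_r)=E^*(\Pi_r\Phi_r)$. Then $\psi_r=1$ for $r\le0$, and
\begin{equation}\label{5.7}
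\psi_r-\psi_{r-1}=E^*(\Pi_r\,zJ_r\Phi_{r-1}).
\end{equation}
Fix an integer $Q$ and set
\[
\zeta_r=\sum_{k=1}^Qe_kJ_r^k,\qquad e_1=z,\qquad e_k=z^2e^{iv(k-2)}\ \ (k\ge2).
\]
If the run of ones ending at $r$ has length $k\ge1$, then $\zeta_r=ze^{iv(\min(k,Q)-1)}$. In particular $|\zeta_r|\le2J_r$. We make three replacements in \eqref{5.7}, and each time estimate the mean of the sum over $r$ of the absolute errors.

First replace $zJ_r\Phi_{r-1}$ by $\zeta_r\Phi_{r-2Q}$. These agree unless $J_r^{Q+1}=1$ or one of the events \eqref{5.6} with $g'<2Q$ occurs. By \eqref{5.5} the total error is at most $CQ^{-\ell\te}+o(1)$.

Next replace $\Pi_r$ by $\Pi_{r-2Q}$. Their difference consists of $O(h)$ martingale increments of size $O(N^{-1/2})$, so its $L^4$ norm is $O(\sqrt{h/N})$. By H\"older's inequality the total error is $O(m\sqrt{h/N}\mu^{3/4})$. This tends to zero, because $m\le N/h$ and $\mu=O(h/N)$.

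Finally replace $\zeta_r$ by $E^*\zeta_r$. For $r<2Q$ this causes no error. For $r\ge2Q$, the variables $\Pi_{r-2Q}\Phi_{r-2Q}$ and $\zeta_r$ depend on parts of the last coordinate separated by a time of order $Qh_\ell$. By \eqref{3.1} the error is at most $C(Qh_\ell)^{-\te}\prod_{j<\ell}I_{jr}$. The total error is at most $CQ^{-\te}m\mu\le CQ^{-\te}$.

The right side of \eqref{5.7} has now become $\psi_{r-2Q}E^*\zeta_r$. By \eqref{5.7} we also have $|\psi_r-\psi_{r-1}|\le Ch_\ell^{-\te}\to0$, so $\psi_{r-2Q}$ can be replaced by $\psi_{r-1}$. Thus
\[
\psi_r=(1+E^*\zeta_r)\psi_{r-1}+\epsilon_r,\qquad \limsup_{N\to\infty}E\sum_r|\epsilon_r|\le CQ^{-\te},
\]
with $C$ independent of $Q$. We have $\max_r|E^*\zeta_r|\to0$, and by Lemma \ref{lem:lln}, $\sum_r|E^*\zeta_r|\le2\Lambda+1$ with probability tending to one. Solving the recursion and using Lemma \ref{lem:lln} again, we find
\[
\Big|\psi_m-\exp\Big(\Lambda\sum_{k\le Q}e_kk^{-\ell\te}\Big)\Big|\le e^{2\Lambda+1}\sum_r|\epsilon_r|+o(1),
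\]
where the last term tends to zero in probability. Summation by parts shows that $\sum_{k\le Q}e_kk^{-\ell\te}\to F(v)$ as $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(i) and (ii)]
Take $v=cu\ve$. Since $h/L\to\ve$, Lemmas \ref{lem:lln} and \ref{lem:poisson} give, in probability,
\[
E^*\Big(\Pi(\infty)\exp\Big(\frac{iuch}L\sum_r\prod_j(I_{jr}-p_{jr})\Big)\Big)\to\exp\big(\Lambda(F(v)-iv)\big).
\]
As $\ell\te=\alpha-1$,
\[
F(v)-iv=O(v^2)+(e^{iv}-1)\int_1^\infty\big(e^{iv([t]-1)}-1\big)(\alpha-1)t^{-\alpha}\,dt .
\]
Substitute $t/\ve$ for $t$ and let $\ve\to0$. By dominated convergence,
\[
\ve^{-\alpha}(F(v)-iv)\to icu\int_0^\infty(e^{icut}-1)(\alpha-1)t^{-\alpha}\,dt=\Gamma(2-\alpha)(-icu)^\alpha .
\]
Hence $\exp(\Lambda(F(v)-iv))$ tends to the characteristic function of $c(\cL(\lambda y^\chi)-\cL(\lambda x^\chi))$ at $u$.

In case (i) the sums of $U_n$ and $R_n$ are $O(\sqrt N)=o(L)$ in $L^2$. In case (ii) they are governed by \eqref{4.1} and \eqref{4.2}, which contribute the additional factor $e^{-u^2(y-x)\sigma_s^2/2}$. Now use Lemma \ref{lem:cells} and let, in this order, $N\to\infty$, $\ve\to0$, $s\to\infty$ and $\eta\to0$. We obtain \eqref{3.8} for the asserted limit process, and Lemma \ref{lem:reduce} applies.
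\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(iii)]
Now all $q_j$ are linear and $\ell\te=1$. The sum of $Y_n-V_n^0$ is $O(\sqrt N)$ in $L^2$. So it suffices to treat the stationary sequence $Z_n=V_n^0$, with the filtration $\cG_n=\bigotimes_j\cF_{q_j(n)}$, $n\in\mathbb Z$. By \eqref{3.5}, $\|E(Z_n|\cG_{n-k})\|_1\le C/k$.

Let $K=[\sqrt N]$. For $t\ge K$ we claim that
\[
\big\|E\big(f_j^{(0)}\circ T^t\cdot f_j^{(0)}\circ T^{t+k}\,\big|\,\cF_0\big)-c_j^2\kappa k^{-\te}\big\|_1\le o(k^{-\te})+CK^{-\te},
\]
where the first term depends only on $k$. To see this, condition first on $\cF_t$. By \eqref{5.1} and \eqref{5.3}, the product becomes $c_j^2E(I|\cF_t)-c_j(EI)f_j^{(0)}\circ T^t$ up to $o(k^{-\te})$ in $L^1$. Here $I$ is the indicator of staying in $G$ on $[t,t+k]$. The claim follows from \eqref{3.1} and $\omega(K)\le CK^{-\te}$. Multiplying over the coordinates, we get
\begin{equation}\label{5.8}
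\sum_{1\le k<K}\Big\|E(Z_nZ_{n-k}|\cG_{n-2K})-\frac{c^2\lambda}k\Big\|_1\le\sum_{1\le k<K}\big(o(k^{-1})+CK^{-\te}k^{\te-1}\big)=o(\log K).
\end{equation}

Put $w=u/\sqrt{N\log N}$ and $\Psi_n=\exp(iw(Z_1+\dots+Z_n))$, and note that $wK\to0$. For $n>2K$,
\[
E\Psi_n-E\Psi_{n-1}=iwE(Z_n\Psi_{n-K})+iw\sum_{k=1}^{K-1}E\big(Z_n(\Psi_{n-k}-\Psi_{n-k-1})\big)+O(w^2).
\]
The first term is $O(|w|/K)=o(1/N)$. In the sum we have $\Psi_{n-k}-\Psi_{n-k-1}=iwZ_{n-k}\Psi_{n-2K}+O(w^2K)$, with a $\cG_{n-k}$-measurable remainder. These remainders contribute $O(|w|^3K\log K)=o(1/N)$. Using \eqref{5.8} and $\Psi_{n-2K}=\Psi_{n-1}+o(1)$, we obtain, uniformly in $n>2K$,
\[
E\Psi_n=\Big(1-\frac{u^2c^2\lambda}{2N}\Big)E\Psi_{n-1}+o(1/N).
\]
Since $\Psi_{2K}\to1$, it follows that $E\Psi_{|B|}\to e^{-u^2c^2\lambda(y-x)/2}$.

Now replace the last factor of $Z_n$ by the difference of two independent copies of it. The estimate \eqref{5.8} remains true with $2c^2\lambda$ in place of $c^2\lambda$, because the mixed terms in that factor have conditional expectations of norm $O(K^{-2\te})$. The same calculation then gives $E|E^*\Psi_{|B|}|^2\to e^{-u^2c^2\lambda(y-x)}$. So the variance of $E^*\Psi_{|B|}$ tends to zero. This is \eqref{3.8} with $\Theta=c\sqrt\lambda\,W$.
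\end{proof}

\section{Markov chains and intermittent maps}\label{sec6}

Both examples are covered by one criterion. For a law $\nu$ of a one-sided sequence, let $\nu_k$ be its image under the $k$-th power of the shift. Let $\|\cdot\|$ denote the total variation distance.

\begin{lemma}\label{lem:crit}
Suppose that, almost surely on $\{\xi_0\notin G\}$, the conditional law of $(\xi_1,\xi_2,\dots)$ given $\cF_0$ belongs to a family $\cN$ such that
\begin{equation}\label{6.1}
\|\nu_k-\nu'_{k+1}\|\le C/k\qquad(\nu,\nu'\in\cN,\ k\ge1).
\end{equation}
Then $\beta(n)\le CE\min(1,(\tau+1)/n)$. If also $P(\tau>n)\sim\kappa n^{-\te}$ with $0<\te<1$, then $G$ is a trap of order $\te$.
\end{lemma}

\begin{proof}
Fix $\nu'\in\cN$. Put $e_n(t)=\sup_{\nu\in\cN}\|\nu_{n-1-t}-\nu'_n\|$ for $t<n$, and $e_n(t)=1$ for $t\ge n$. By \eqref{6.1}, $e_n(t)\le C(t+1)/n$. On $\{\tau=t\}$, the law of $(\xi_n,\xi_{n+1},\dots)$ given $\cF_t$ is within $e_n(t)$ of $\nu'_n$. It follows that the stationary law is within $Ee_n(\tau)$ of $\nu'_n$, and that
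\[
\beta(n)\le2Ee_n(\tau),\qquad \beta_G(n)\le2E\big(e_n(\tau)\,\big|\,\tau\le n\big).
\]
This proves the first assertion.

Under the tail assumption $Ee_n(\tau)=O(n^{-\te})$. So every $\nu_k$ with $\nu\in\cN$ is within $Ck^{-\te}$ of the stationary law, and $e_n(t)\le C(n-t)^{-\te}$ for $t<n$. Split $E(e_n(\tau)\mathbf 1_{\tau\le n})$ into three parts. On $\tau\le n/2$, the variable $n^\te e_n(\tau)$ is bounded and tends to zero pointwise, so this part is $o(n^{-\te})$. The part $n/2<\tau\le n-\sqrt n$ is $O(n^{-3\te/2})$. The remaining event has probability $o(n^{-\te})$. Hence $\beta_G(n)=o(n^{-\te})$.
\end{proof}

For the Markov chain of Section \ref{sec2}, $P(\tau=n)=P(\xi_0=o)P_o(R>n)$, which gives the tail of $\tau$. The family $\cN$ has a single element. Two independent copies of an irreducible aperiodic positive recurrent chain, each with finite mean hitting time of $o$, meet at $o$ at a time of finite mean \cite{Pi}. Applied to the copies started from $o$ and from the one-step distribution out of $o$, this gives \eqref{6.1}.

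\begin{proof}[Proof of Corollary \ref{cor:lsv}]
Let $\xi_n$ be $0$ or $1$ according as $T_\gamma^nx\le1/2$ or not. Extend this to a two-sided stationary sequence, and take $G=\{0\}$. Let $g_0,g_1$ be the inverse branches of $T_\gamma$. We use the following standard facts \cite{LSV,Gou}: $g_0^n(1)\sim\frac12(\gamma n)^{-1/\gamma}$; $P(\tau>n)\sim\kappa n^{1-1/\gamma}$ for some $\kappa>0$; and the invariant density $\phi_*$ is nonincreasing, while $x^{1+\gamma}\phi_*(x)$ is nondecreasing.

The branch $g_0$ is concave and vanishes at zero, so both branches map an interval of length $t$ to one of length at most $g_0(t)$. Hence cylinders of length $n$ have diameter $O(n^{-1/\gamma})$. Thus $\delta(n)=O(n^{-1/(2\gamma)})$ and \eqref{2.1} holds.

The condition $|(\log\phi)'(x)|\le2/x$ holds for $\phi_*$. It is preserved by both maps $\phi\mapsto(\phi\circ g_k)g_k'$. This is clear for $g_1$. For $g_0$, with $z=(2g_0(x))^\gamma$, it reduces to the inequality
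\[
\frac2{1+(1+\gamma)z}+\frac{\gamma(1+\gamma)z}{(1+(1+\gamma)z)^2}\le\frac2{1+z},
\]
which holds because $1+\gamma\le2$. So, given any finite past ending with $\xi_0=1$, the point coded by $(\xi_1,\xi_2,\dots)$ has a density on $[0,1]$ whose logarithm is $2$-Lipschitz. Such densities form a compact set, so the same is true given $\cF_0$. Let $\cN$ consist of the corresponding laws of itineraries.

These densities and their images under $T_\gamma$ are bounded in the $\gamma$-H\"older norm. By \cite{KL}, the images under $T_\gamma^k$ of two probability measures with H\"older densities differ by $O(k^{-1/\gamma})$ in total variation. By the uniform boundedness principle, this estimate is uniform on bounded sets of $\gamma$-H\"older densities. Thus \eqref{6.1} holds.

If $\gamma<\gamma_*$ then $1/\gamma-1>\te_*$, and Lemma \ref{lem:crit} gives $\beta(n)=O(n^{-\te'})$ for some $\te'>\te_*$. So \eqref{2.2} holds. If $\gamma\ge\gamma_*$ then $G$ is a trap of order $1/\gamma-1\le\te_*$, and \eqref{2.5} follows from the continuity of $f_j$ at zero.
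\end{proof}

\section{Concluding remarks}

We assume absolute regularity, while \cite{Ki} works with the weaker notion of $\alpha$-mixing and allows non-polynomial $q_j$. The examples in \cite{Ki} are all absolutely regular. Total variation estimates are essential for our splitting, and we do not know whether the critical exponent is the same under $\alpha$-mixing. The method says nothing about weakly mixing systems of zero entropy, such as horocycle flows, so it falls short of the generality of the PET itself.

Polynomials with a common leading term are not covered. For $n^2$ and $n^2+n$, one stay in the trap can freeze both factors, and the count of coincidences changes. The definition of $\te_*$ would have to be modified for such families.

In parts (i) and (ii) of Theorem \ref{thm:stable} with $c\ne0$, convergence in the usual Skorokhod topology is impossible. The jumps of $S(Nt)/L_N$ tend to zero, while the limit has jumps. We have not investigated weaker topologies.

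\end{document}
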